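\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{assumption}{\bf Assumption}
\newtheorem{remark}{\bf Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\I}{\mathbb{I}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Closed-loop guarantees for regularized data-driven model predictive control at arbitrary noise levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stability proofs for data-driven model predictive control (MPC) based on Hankel matrices assume that the noise is sufficiently small. We determine when this assumption can be dropped for the standard regularized scheme without terminal ingredients. If the data come from a stable experiment, in open or in closed loop, then the scheme is globally exponentially input-to-state stable at every level of process and measurement noise. It suffices that the horizons, the record and the slack penalty are large enough and that the regularization weight per sample exceeds an explicit threshold. The threshold has order $\nu^2\log^2\tau$, where $\nu$ is the peak gain and $\tau$ is the memory of the noise. It does not involve the signal-to-noise ratio, it allows hard input constraints for open-loop data, and its order is optimal. In contrast, open-loop data of an unstable plant have a critical noise level above which no tuning is stabilizing as the record grows. We also prove that repeating the design on its own closed-loop data approaches the LQG optimum, and we extend the stability result to incrementally stable nonlinear plants.
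\end{abstract}

\section{Introduction}
Data-driven MPC replaces the prediction model by a Hankel matrix of recorded inputs and outputs. With noisy data, the usual remedy is to penalize the vector that combines the columns of this matrix. The resulting scheme is a single convex program, and it is widely applied to plants with substantial noise. Its closed-loop theory, however, is a perturbation theory around the noise-free case. This theory does not say whether a long record can make up for large noise, how large the penalty has to be, or what happens if the data were recorded under feedback. We answer these three questions for the unmodified scheme.

\subsection*{Related work}
The scheme, also called DeePC, was proposed in~\cite{DeePC} on the basis of the Fundamental Lemma~\cite{Willems}. Practical stability was proved with terminal constraints in~\cite{TEC}, and without terminal ingredients by Bongard, Berberich, K\"ohler and Allg\"ower~\cite{Bongard}, whose paper is our starting point. These results and their successors~\cite{Inherent,Overview} require the noise to lie below a plant-dependent bound. Tuning rules, nonlinear plants and a closed-loop comparison with model-based MPC are listed as open problems in~\cite{Bongard}. For nonlinear plants, a linear Hankel predictor is analyzed in~\cite{PartII} using online data updates and an assumption of closed-loop excitation.

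For non-vanishing noise, the structure of the optimization problem is well understood. The regularizer is a quadratic form in the inverse sample covariance~\cite{Breschi,Klaedtke,Mattsson}, and its weight has to grow with the record~\cite{Mattsson}. The scheme is optimistic about future noise~\cite{Moffat,Sasfi}, and closed-loop data add a further bias~\cite{Moffat}, which has motivated modified predictors~\cite{Moffat,Dinkla}. Statistical lower bounds for unconstrained finite-horizon state feedback are given in~\cite{He}, and certain semidefinite programs for data-driven LQR are shown to be inconsistent in~\cite{Zeng}. To our knowledge, no stability threshold for the receding horizon loop at arbitrary noise levels is known.

\subsection*{Contribution}
Theorem~\ref{thm:main} gives such a threshold, together with a finite-sample stability guarantee and an explicit cost bound. For open-loop data, the threshold depends only on the weighted noise spectrum. Theorem~\ref{thm:sharp} shows that its order cannot be improved. Theorem~\ref{thm:unstable} shows that stability of the experiment cannot be omitted: for open-loop data of an unstable plant, a small-noise assumption as in~\cite{Bongard} is necessary. Theorem~\ref{thm:repeat} shows that the bias caused by closed-loop data acts as a proximal term, so that repeated design removes it. Theorem~\ref{thm:nonlinear} treats nonlinear plants with one fixed record.

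The main tool is a bound on the inherent robustness of input-constrained optimal control (Lemma~\ref{lem:gain}). The closed-loop $\ell_2$-gain exceeds the open-loop gain by at most a logarithmic factor, whatever the input dynamics and the constraint set.

\subsection*{Outline}
Section~\ref{sec:prelim} describes the plant and the data, and Section~\ref{sec:main} contains the stability analysis. The two negative results follow in Section~\ref{sec:limits}. Sections~\ref{sec:repeat} and~\ref{sec:nonlinear} treat repeated design and nonlinear plants, and Section~\ref{sec:concl} concludes.

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm and $|w|_W^2=w^\top Ww$. For matrices, $\|\cdot\|$ is the induced norm and $\|\cdot\|_{\rm F}$ the Frobenius norm. For sequences, $\|w\|^2=\sum_t|w_t|^2$ and $\|w\|_W^2=\sum_t|w_t|_W^2$. For online signals, these sums run over an arbitrary finite interval $0\le t<T$. The vector $w_{[a,b]}$ stacks $w_a,\dots,w_b$, and $H_k(w)$ is the Hankel matrix with columns $w_{[j,j+k-1]}$. The positive constants $c$ and $\rho<1$ may change from line to line. They may depend on the plant, the experiment, the cost weights and the regularization weight $\lambda$, but not on the horizons, the record length, the slack penalty, $T$ or the trajectory.

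\section{Preliminaries}\label{sec:prelim}
\subsection{Problem setting}
We consider an unknown plant of unknown order in innovation form,
\begin{align}\label{eq:plant}
x_{t+1}=Ax_t+Bu_t+Ev_t,\qquad y_t=Cx_t+Du_t+Gv_t,
\end{align}
where $u_t\in\R^m$, $y_t,v_t\in\R^p$, $G$ is invertible and $\Phi\coloneqq A-EG^{-1}C$ is Schur. This covers every linear system with process noise and nondegenerate measurement noise that has a stable steady-state Kalman predictor. In that case $x$ is the predictor state and $v$ is a stable filter of the physical noise, so robustness to $v$ implies robustness to that noise. With $w_t=(u_t,y_t)$ and $\Gamma=[B-EG^{-1}D,\ EG^{-1}]$, we have
\begin{align}\label{eq:filter}
x_{t+1}=\Phi x_t+\Gamma w_t.
\end{align}
Every sequence $w$ is a trajectory of~\eqref{eq:plant} for a suitable $v$. The stage cost is $|w_t|_W^2$ with $W=\mathrm{diag}(R,Q)\succ0$, and the input must lie in a closed convex set $\U\ni0$.

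\subsection{Data}
The record $w^{\rm d}_{[0,N-1]}$ is generated with the input $u_t=Fx_t+Se_t$, where $S$ is invertible and $e$ is an excitation signal. Open-loop data correspond to $F=0$. Any strictly proper linear stabilizing output feedback can be written in this form, by realizing it as a stable filter of $w$ and appending the filter state to $x$. The controller design does not use $F$ or $S$. With $d_t=(e_t,v_t)$ we obtain
\begin{align}\label{eq:joint}
x_{t+1}=A_Fx_t+B_Fd_t,\qquad w_t=C_Fx_t+D_Fd_t,
\end{align}
where
\begin{align*}
A_F=A+BF,\quad B_F=\begin{bmatrix}BS&E\end{bmatrix},\quad C_F=\begin{bmatrix}F\\C+DF\end{bmatrix},\quad D_F=\begin{bmatrix}S&0\\DS&G\end{bmatrix}.
\end{align*}
Every trajectory of~\eqref{eq:plant} satisfies~\eqref{eq:joint} if we define $e_t\coloneqq S^{-1}(u_t-Fx_t)$.

\begin{assumption}\label{ass:data}
$A_F$ is Schur and the record is taken in steady state. During the experiment, $d$ is white with identity covariance. It is the output of a stable linear filter whose input entries are independent, zero mean and uniformly sub-Gaussian.
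\end{assumption}
\begin{assumption}\label{ass:con}
$F=0$ or $\U=\R^m$.
\end{assumption}

Assumption~\ref{ass:data} includes bounded and Gaussian noise of any magnitude. It concerns only the record, and the online noise is an arbitrary sequence. Some statistical assumption is needed to learn from data with large noise, since the output error $-2y^{\rm d}$ turns the record of a plant into that of its negative. Regarding Assumption~\ref{ass:con}, recall that bounded inputs cannot globally stabilize an exponentially unstable plant.

\subsection{The noise index}
For a matrix $M$, let $\Theta_k=W^{1/2}C_FA_F^{k-1}M$ for $k\geq1$, and define
\begin{align*}
\nu(M)=\max_{|z|=1}\Big\|\sum_{k\ge1}\Theta_kz^k\Big\|,\qquad
\mu_k(M)=\big\|[\Theta_{k+1+i+j}]_{i,j\ge0}\big\|,\qquad
\gamma(M)=4\nu(M)+4\sum_{n\ge0}\mu_{2^n}(M).
\end{align*}
The Hankel norms $\mu_k(M)$ are nonincreasing in $k$, are at most $\nu(M)$, and decay exponentially. We omit the argument if $M=E$, and we set $\nu_0=\|Q^{1/2}G\|$. Thus $\nu$ is the peak gain of the predictable part of the noise in the record, and $\nu_0$ is the size of the unpredictable part. We say that the noise has \emph{memory} $\tau\ge1$ if $\mu_k\le\nu\tau/k$ for all $k\ge1$. Since $\sum_n\min\{1,\tau2^{-n}\}\le2+\log_2\tau$, we then have
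\begin{align}\label{eq:gammalog}
\gamma\le4\nu\log_2(8\tau).
\end{align}
For $F=0$, the $\Theta_k$ are the weighted coefficients of the minimum-phase factor of the output noise spectrum. Hence $\gamma$ is determined by this spectrum and $Q$. For a stable plant with white measurement noise only, $E=0$ and $\gamma=0$.

\section{Data-driven MPC at arbitrary noise levels}\label{sec:main}
We state the scheme and identify its limit for long horizons and records in Section~\ref{sub:scheme}. Section~\ref{sub:tech} bounds the gain of the limit controller, and Section~\ref{sub:stab} proves stability.

\subsection{Data-driven MPC scheme}\label{sub:scheme}
Let $l$ be the past horizon and $L$ the prediction horizon. Put $H=H_{l+L}(w^{\rm d})$, which has $N_L=N-l-L+1$ columns, and $\xi_t=w_{[t-l,t-1]}$. Let $\Pi_y$ be the orthogonal projector onto the output coordinates. We consider
\begin{subequations}\label{eq:mpc}
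\begin{align}
\min_{\alpha,\sigma,\bar w}\quad&\sum_{k=0}^{L-1}|\bar w_k|_W^2+\lambda N_L|\alpha|^2+\lambda_\sigma|\sigma|^2\\
\text{s.t.}\quad&(\xi_t,\bar w)+\sigma=H\alpha,\quad\sigma=\Pi_y\sigma,\quad\bar u_k\in\U\ \ (0\le k<L).
\end{align}
\end{subequations}
Up to the names of the weights, this is the robust scheme of~\cite{Bongard}. The value $\lambda_\sigma=\infty$, meaning $\sigma=0$, is allowed.

\begin{algorithm}[H]
\caption{Regularized Data-Driven MPC}\label{alg}
\begin{algorithmic}[1]
\Statex \textbf{Given:} record $w^{\rm d}$, horizons $l,L$, weights $W,\lambda,\lambda_\sigma$, set $\U$.
\State Form $\xi_t$ and solve~\eqref{eq:mpc}.
\State Apply the first optimal input $u_t=\bar u_0^*(t)$, increase $t$ and repeat.
\end{algorithmic}
\end{algorithm}

The closed loop is a time-invariant system with state $\chi_t=(x_{t-l},\xi_t)$. We call it \emph{globally exponentially input-to-state stable (ISS)} if $|\chi_t|\le\bar c\,(\bar\rho^{\,t}|\chi_0|+\max_{0\le k<t}|v_k|)$ for some $\bar c$ and $\bar\rho<1$ and all $\chi_0$, $v$, $t$.

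Define $\hat\Sigma=HH^\top/N_L+(\lambda/\lambda_\sigma)\Pi_y$. If $\hat\Sigma\succ0$, eliminating $(\alpha,\sigma)$ is a least-norm problem. As in~\cite{Klaedtke,Mattsson}, it turns~\eqref{eq:mpc} into
\begin{align}\label{eq:reduced}
\min_{\bar w:\ \bar u_k\in\U}\ \|\bar w\|_W^2+\lambda|(\xi_t,\bar w)|^2_{\hat\Sigma^{-1}}.
\end{align}
We compare this with the infinite-horizon problem
\begin{align}\label{eq:ideal}
V(x)=\min_{d\in\ell_2}\ \sum_{k\ge0}|w_k|_W^2+\lambda|d_k|^2\quad\text{s.t. \eqref{eq:joint}},\ \ x_0=x,\ \ Se_k\in\U.
\end{align}
By Assumption~\ref{ass:con}, its constraint is equivalent to $u_k\in\U$. The problem is strongly convex and $d=0$ is feasible, so it has a unique solution and $V(x)\le c|x|^2$. We denote the first element of the solution by $\kappa(x)=(\kappa_e(x),\kappa_v(x))$.

In~\eqref{eq:ideal} the optimizer also chooses the future noise, as in risk-seeking control~\cite{Jacobson}. This is the optimism described in~\cite{Moffat,Sasfi}. Let $J_\lambda(x)\ge V(x)$ be the value of~\eqref{eq:ideal} under the additional constraint $v=0$. It is the optimal constrained cost of the true plant for the stage cost $|w|_W^2+\lambda|S^{-1}(u-Fx)|^2$. Finally, let $\Sigma$ be the covariance of a column of $H$, and put $\eta=\|\hat\Sigma-\Sigma\|$.

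\begin{lemma}\label{lem:approx}
Let Assumptions~\ref{ass:data} and~\ref{ass:con} hold. There are constants $c$ and $\rho<1$ with the following properties.

(i) For any record with $\eta\le1/c$, Problem~\eqref{eq:mpc} has a unique solution for every $\xi_t$. Along every trajectory of~\eqref{eq:plant}, the deviation $\delta_t\coloneqq S^{-1}(\bar u_0^*(t)-Fx_t)-\kappa_e(x_t)$ satisfies
\begin{align}
|\delta_t|&\le c(\eta+\rho^l)|\chi_t|+c\rho^L|x_t|,\label{eq:point}\\
\|\delta\|&\le c\,\zeta\,(|\chi_0|+\|w\|),\qquad\zeta\coloneqq\sqrt l\,(\eta+\rho^l)+\rho^L.\label{eq:sum}
\end{align}

(ii) For $0<s\le1$, the probability of $\eta>s+\lambda/\lambda_\sigma$ is at most $c(l+L)^2\exp\big(-N_Ls^2/(c(l+L)^2)\big)$.
\end{lemma}
The proof is given in the Appendix. In closed loop, the planned noise $\kappa_v(x_t)$ does not occur. Its absence is a state-dependent disturbance which does not shrink as $N$ grows, so a continuity argument cannot handle it.

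\subsection{Main technical result}\label{sub:tech}
\begin{lemma}\label{lem:gain}
Let $A_F$ be Schur, and suppose that
\begin{align*}
x_{t+1}=A_Fx_t+B_F\kappa(x_t)+M_1r^1_t+M_2r^2_t
\end{align*}
for arbitrary matrices $M_i$ and sequences $r^i$. Put $\hat w_t=C_Fx_t+D_F\kappa(x_t)$ and $z_t=(W^{1/2}\hat w_t,\sqrt\lambda\,\kappa(x_t))$. Then
\begin{align}\label{eq:gain}
\|z\|\le\sqrt{V(x_0)}+\gamma(M_1)\|r^1\|+\gamma(M_2)\|r^2\|.
\end{align}
\end{lemma}
\begin{proof}
Part I describes the successive plans as projections onto nested convex sets. Part II bounds the change of the plan over an interval in terms of its changes over subintervals. Part III closes this estimate by a dyadic decomposition.

\textbf{Part I.} For $d\in\ell_2$, let $\mathcal Z(d)\in\ell_2$ be the sequence $(W^{1/2}w_k,\sqrt\lambda d_k)_{k\ge0}$ that~\eqref{eq:joint} generates from $x_0$. The map $\mathcal Z$ is affine, so the sets
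\begin{align*}
\mathcal K_t=\{\mathcal Z(d):\ Se_k\in\U\text{ for all }k,\ \ d_k=\kappa(x_k)\text{ for }k<t\}
\end{align*}
are convex, and $\mathcal K_{t+1}\subseteq\mathcal K_t$. Let $h_k^i\in\ell_2$ be the response to $r_k^i$. Its entry at time $j$ is zero for $j\le k$ and $(W^{1/2}C_FA_F^{j-k-1}M_ir_k^i,\,0)$ for $j>k$. Put $h_k=h_k^1+h_k^2$, and let $z^t$ be the element of least norm in $\mathcal K_t+\sum_{k<t}h_k$.

By superposition, $z^t$ consists of $z_0,\dots,z_{t-1}$ followed by the solution of~\eqref{eq:ideal} from $x_t$. In particular, its entry at time $t$ is $z_t$. Therefore $\Delta_t\coloneqq z^{t+1}-z^t$ vanishes at all times up to $t$, and $p_t\coloneqq z^t-\sum_{k<t}h_k$ belongs to $\mathcal K_{t+1}$. Optimality gives
\begin{align}\label{eq:vi}
\langle z^t,p-p_t\rangle\ge0\quad\text{for all }p\in\mathcal K_t.
\end{align}

\textbf{Part II.} Let $\I=\{s,\dots,t-1\}\subseteq\{0,\dots,T-1\}$. Write $\Delta(\I)$, $h(\I)$ and $h^i(\I)$ for the sums over $k\in\I$. We have $p_{k+1}-p_k=\Delta_k-h_k$, $p_k\in\mathcal K_{k+1}$ and $p_t\in\mathcal K_s$. Hence~\eqref{eq:vi} yields
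\begin{align*}
\langle z^{k+1},\Delta_k-h_k\rangle\le0,\qquad\langle z^s,\Delta(\I)-h(\I)\rangle\ge0.
\end{align*}
Summing the first inequality over $k\in\I$ and subtracting the second gives $\sum_{j\le k}\langle\Delta_j,\Delta_k-h_k\rangle\le0$, with $j,k\in\I$. Since $\sum_{j\le k}\langle\Delta_j,\Delta_k\rangle\ge\frac12\|\Delta(\I)\|^2$, we obtain
\begin{align}\label{eq:key}
\tfrac12\|\Delta(\I)\|^2\le\langle\Delta(\I),h(\I)\rangle-\sum_{j,k\in\I,\ j>k}\langle\Delta_j,h_k\rangle.
\end{align}

\textbf{Part III.} Let $\|r^i\|_\I$ be the norm of $r^i$ on $\I$, and put $\omega(\I)=\sum_i\gamma(M_i)\|r^i\|_\I$. By Minkowski's inequality, $\sum_a\omega(\I_a)^2\le\omega(\I)^2$ for disjoint subintervals $\I_a$ of $\I$. Let $g\geq0$ be the smallest number with $\|\Delta(\I)\|\le g\,\omega(\I)$ for all intervals in $\{0,\dots,T-1\}$. It is finite, because~\eqref{eq:key} for single points shows that $\omega(\I)=0$ implies $\Delta(\I)=0$.

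We estimate the right-hand side of~\eqref{eq:key} separately for $h^1$ and $h^2$. The first term is at most $g\,\omega(\I)\,\nu(M_i)\|r^i\|_\I$. For the second, consider intervals with $\min\I''-\max\I'\ge q\ge1$. Since $\Delta(\I'')$ vanishes up to time $\min\I''$, only lags of at least $q+1$ contribute to its inner product with $h^i(\I')$. Hence
\begin{align}\label{eq:block}
|\langle\Delta(\I''),h^i(\I')\rangle|\le g\,\omega(\I'')\,\mu_q(M_i)\|r^i\|_{\I'}.
\end{align}
By the Cauchy--Schwarz inequality, the pairs with $j=k+1$ contribute at most $g\,\omega(\I)\,\mu_1(M_i)\|r^i\|_\I$.

If $j\ge k+2$, there is exactly one $n\ge0$ such that $a=\lfloor k/2^n\rfloor$ and $b=\lfloor j/2^n\rfloor$ satisfy $b\ge a+2$ and $\lfloor b/2\rfloor\le\lfloor a/2\rfloor+1$. Indeed, $b-a$ is nonincreasing in $n$ and eventually zero. These pairs $(k,j)$ are therefore partitioned into rectangles $\I_{n,a}\times\I_{n,b}$, where $\I_{n,a}=\I\cap[a2^n,(a+1)2^n)$ and $b-a\in\{2,3\}$. By~\eqref{eq:block} with $q=2^n$, the rectangles of level $n$ contribute at most
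\begin{align*}
g\,\mu_{2^n}(M_i)\sum_a\big(\omega(\I_{n,a+2})+\omega(\I_{n,a+3})\big)\|r^i\|_{\I_{n,a}}\le2g\,\mu_{2^n}(M_i)\,\omega(\I)\|r^i\|_\I.
\end{align*}
Adding all contributions and using $\mu_1(M_i)\le\nu(M_i)$ gives $\|\Delta(\I)\|^2\le g\,\omega(\I)^2$. Thus $g^2\le g$, that is, $g\le1$. The claim follows from $\|z\|\le\|z^T\|\le\|z^0\|+\omega(\{0,\dots,T-1\})$ and $\|z^0\|^2=V(x_0)$.
\end{proof}

The proof uses only convexity and superposition. It therefore applies equally to the model-based input-constrained LQR of a stable plant. The dyadic decomposition is the device behind the logarithmic bound for triangular truncation~\cite{Kwapien}. Here, the variational inequalities replace linearity.

\subsection{Closed-loop stability guarantees}\label{sub:stab}
\begin{theorem}[Stability at every noise level]\label{thm:main}
Let Assumptions~\ref{ass:data} and~\ref{ass:con} hold, and let
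\begin{align}\label{eq:threshold}
\lambda>\gamma^2.
\end{align}
There is a constant $c_0$ such that the following holds for all $\epsilon,\beta\in(0,\frac12]$. If
\begin{align}\label{eq:sizes}
l,L\ge c_0\ln\frac1\epsilon,\qquad\lambda_\sigma\ge\frac{c_0\sqrt l}{\epsilon},\qquad N\ge\frac{c_0\,l(l+L)^2}{\epsilon^2}\ln\frac{l+L}{\beta},
\end{align}
then, with probability at least $1-\beta$ over the record, Problem~\eqref{eq:mpc} is always feasible, $u_t\in\U$, and the closed loop is globally exponentially ISS. Moreover, for all $\chi_0$, $v$ and $T$,
\begin{align}\label{eq:cost}
\|w\|_W\le\frac{\lambda+\nu_0^2}{\lambda-\gamma^2}\Big(\sqrt{J_\lambda(x_0)}+\gamma\|v\|\Big)+\nu_0\|v\|+\epsilon\,(|\chi_0|+\|v\|).
\end{align}
\end{theorem}
\begin{proof}
Part I writes the closed loop as a disturbed version of the limit controller. Part II derives~\eqref{eq:cost} by a small-gain argument, and Part III constructs an ISS Lyapunov function.

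\textbf{Part I.} Apply Lemma~\ref{lem:approx}(ii) with $s=c_0^{-1/4}\epsilon/\sqrt l$. For large $c_0$, the ratio $\zeta/\epsilon$ is below any prescribed positive constant with probability at least $1-\beta$. We work on this event, where Lemma~\ref{lem:approx}(i) gives feasibility.

In closed loop, $d_t=\kappa(x_t)+(\delta_t,r_t)$ with $r_t=v_t-\kappa_v(x_t)$. Write $\kappa_v$ for the sequence $\kappa_v(x_t)$. Lemma~\ref{lem:gain} with $M_1=E$ and $M_2=BS$, and the identity $w_t=\hat w_t+D_F(\delta_t,r_t)$, give
\begin{align}
\|z\|&\le\sqrt{V(x_0)}+\gamma(\|v\|+\|\kappa_v\|)+c\|\delta\|,\label{eq:z}\\
\|w\|_W&\le\|\hat w\|_W+\nu_0(\|v\|+\|\kappa_v\|)+c\|\delta\|.\label{eq:w}
\end{align}

\textbf{Part II.} Put $\theta=\gamma/\sqrt\lambda<1$, $\theta_0=\nu_0/\sqrt\lambda$ and $k_\lambda=(1+\theta_0^2)/(1-\theta^2)$. Then
\begin{align*}
k_\lambda^2-1-(\theta_0+k_\lambda\theta)^2=k_\lambda(\theta-\theta_0)^2\ge0.
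\end{align*}
Since $\|\hat w\|_W^2+\lambda\|\kappa_v\|^2\le\|z\|^2$, the Cauchy--Schwarz inequality implies $\|\hat w\|_W+(\nu_0+k_\lambda\gamma)\|\kappa_v\|\le k_\lambda\|z\|$. We insert~\eqref{eq:z}, cancel $k_\lambda\gamma\|\kappa_v\|$ and use~\eqref{eq:w} to obtain
\begin{align}\label{eq:pre}
\|w\|_W\le k_\lambda\big(\sqrt{V(x_0)}+\gamma\|v\|\big)+\nu_0\|v\|+c\|\delta\|.
\end{align}
By~\eqref{eq:filter}, $|x_0|\le c|\chi_0|$. For small $\zeta$, \eqref{eq:sum} and~\eqref{eq:pre} thus give $\|w\|\le c(|\chi_0|+\|v\|)$, and then $\|\delta\|\le c\zeta(|\chi_0|+\|v\|)$. Substituting this into~\eqref{eq:pre} and using $V\le J_\lambda$ proves~\eqref{eq:cost}.

\textbf{Part III.} By Part II and~\eqref{eq:filter}, there is $\bar c>1$, depending on $l$, with $\sum_{t=0}^T|\chi_t|^2\le\bar c(|\chi_0|^2+\|v\|^2)$. Define
\begin{align*}
Y(\chi_0)=\sup_{T\ge0,\ v}\ \sum_{t=0}^T|\chi_t|^2-\bar c\sum_{t=0}^{T-1}|v_t|^2.
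\end{align*}
Then $|\chi|^2\le Y(\chi)\le\bar c|\chi|^2$. Splitting off the first step gives
\begin{align*}
Y(\chi_{t+1})\le Y(\chi_t)-|\chi_t|^2+\bar c|v_t|^2\le(1-1/\bar c)Y(\chi_t)+\bar c|v_t|^2,
\end{align*}
which implies global exponential ISS.
\end{proof}

By~\eqref{eq:gammalog}, the rule $\lambda>16\nu^2\log_2^2(8\tau)$ is sufficient. It does not depend on the excitation $S$. For open-loop data it does not depend on the input dynamics, on $R$ or on $\U$ either. For a stable plant with white measurement noise of any variance, every $\lambda>0$ is admissible. Moreover, the errors in the record cause no offset, since the state converges to zero when the online noise vanishes.

\begin{remark}
Let $F=0$, and let $\varsigma^2$ be the smallest eigenvalue of $S^\top RS$. Then $J_\lambda\le(1+\lambda/\varsigma^2)J_0$, where $J_0$ is the optimal constrained cost with known model. For $v=0$ and up to the $\epsilon$-term, the closed-loop cost is therefore at most $k_\lambda^2(1+\lambda/\varsigma^2)J_0(x_0)$. This makes the trade-off in $\lambda$ explicit at every signal-to-noise ratio.
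\end{remark}

\begin{remark}
Unlike $\gamma$, the constant $c_0$ depends on the plant. In particular, $l$ has to cover the memory of the Kalman predictor, whereas the lag suffices for small noise~\cite{Bongard}. If $F\ne0$ and $0\in\operatorname{int}\U$, Theorem~\ref{thm:main} still gives local ISS, because the constraints are inactive near the origin.
\end{remark}

\section{Necessity of the assumptions}\label{sec:limits}
\subsection{The threshold has the optimal order}
Consider a pure delay with colored output noise,
\begin{align}\label{eq:delay}
y_t=u_{t-n}+\sum_{k=0}^{2n-1}a_kv_{t-k},\qquad a_0=4,\quad a_n=0,\quad a_{n-k}=-a_{n+k}=\frac1k\ \ (1\le k<n),
\end{align}
with $Q=1$, $F=0$ and $\U=\R$. The noise filter is a Fej\'er polynomial plus a constant. All partial sums of $\sum_k\sin(k\phi)/k$ are bounded by $\int_0^\pi t^{-1}\sin t\,dt<2$, see~\cite{Gronwall}. Hence $\nu<4$, and $\sum_ka_kz^k$ has no zero in the closed unit disc. With past inputs and noise values as the state, \eqref{eq:delay} is thus of the form~\eqref{eq:plant}. The noise has memory $\tau=2n$.

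\begin{theorem}[Sharpness]\label{thm:sharp}
Let $n$ be sufficiently large, $\ell_n=\sum_{k=1}^{n-1}1/k$ and
\begin{align*}
\lambda=\frac{\ell_n^2}{\pi^2}\ge\frac{\nu^2\ln^2(\tau/2)}{16\pi^2}.
\end{align*}
If Assumption~\ref{ass:data} holds and $\varrho\coloneqq R+\lambda/S^2$ is sufficiently small, there is $c_0$ such that, under~\eqref{eq:sizes} and with probability at least $1-\beta$, the closed loop of~\eqref{eq:delay} and Algorithm~\ref{alg} has an exponentially growing solution with $v=0$.
\end{theorem}
\begin{proof}
Parts I and II show that the limit controller responds to a constant past input with a larger input. Part III transfers this to Algorithm~\ref{alg}.

\textbf{Part I.} Let $x$ be the state with past inputs equal to one and past noise equal to zero. Put $\tilde v_k=\sum_{j=0}^ka_{k-j}v_j$. Minimizing over the inputs in~\eqref{eq:ideal} gives $u_0=-\tilde v_n/(1+\varrho)$ and leaves the cost
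\begin{align*}
\sum_{k<n}(1+\tilde v_k)^2+\frac{\varrho}{1+\varrho}\sum_{k\ge n}\tilde v_k^2+\lambda\|v\|^2.
\end{align*}
Its minimizer is continuous in $\varrho\ge0$, so it suffices to show that $u_0>1$ for $\varrho=0$.

Let $g_k=a_{n-k}$ for $0\le k\le n$ and $g_k=0$ for $k>n$. Define $\mathcal H=[g_{i+j}]_{i,j=0}^n$ and $\mathcal H'=[g_{i+j+1}]_{i,j=0}^{n-1}$. Then $\tilde v_{n-i}=(\mathcal Hv)_i$. For $\varrho=0$, the pair $(u_0,v_{[0,n]})$ thus minimizes $|b+\mathcal Hv|^2+\lambda|v|^2$ with $b=(u_0,1,\dots,1)$. Eliminating $v$ leaves $b^\top Pb$, where $P=(I+s^2\mathcal H^2)^{-1}$ and $s=\lambda^{-1/2}=\pi/\ell_n$. With $\mathbf 1$ the vector of ones and $\mathbf e$ the first unit vector, we obtain
\begin{align*}
u_0=1-\frac{\mathbf 1^\top P\mathbf e}{\mathbf e^\top P\mathbf e}.
\end{align*}

\textbf{Part II.} We show that $\mathbf 1^\top P\mathbf e<0$. We use the following finite analogue of the determinant formulas of inverse scattering:
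\begin{align}\label{eq:det}
\mathbf 1^\top(I+z\mathcal H)^{-1}\mathbf e=\frac{\det(I-z\mathcal H')}{\det(I+z\mathcal H)}.
\end{align}
By Cramer's rule, the numerator is the determinant of $I+z\mathcal H$ with row $0$ replaced by $\mathbf 1^\top$. Subtract from every column its original left neighbor, so that row $0$ becomes $\mathbf e^\top$. In the remaining minor, with indices $1\le i,j\le n$, replace row $i$ by the sum of rows $i,\dots,n$. These sums telescope to the entries of $I-z[g_{i+j-1}]$, which proves~\eqref{eq:det}.

Since $P=\operatorname{Re}(I+\mathrm is\mathcal H)^{-1}$, the number $\mathbf 1^\top P\mathbf e$ has the sign of $\cos\varphi$, where
\begin{align*}
\varphi=\tr\arctan(s\mathcal H)+\tr\arctan(s\mathcal H').
\end{align*}
Each of $\mathcal H$ and $\mathcal H'$ has the form $4\mathcal E+Z$, where $\mathcal E$ is the exchange matrix, $\|Z\|\le\nu<4$ and $\|Z\|_{\rm F}^2\le2\ell_n$. The traces of the two matrices $Z$ add up to $\ell_n$. For $X_t=4\mathcal E+tZ$ and $0\le t\le1$, we have $\|X_t^2-16I\|_{\rm F}\le12\|Z\|_{\rm F}$. Therefore
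\begin{align*}
\frac{d}{dt}\tr\arctan(sX_t)=s\tr\big((I+s^2X_t^2)^{-1}Z\big)=\frac{s\tr Z}{1+16s^2}+O(s^3\ell_n),
\end{align*}
with an absolute implied constant. Also $|\tr\arctan(sX_0)|\le4s$. Hence $\varphi=s\ell_n+O(s+s^3\ell_n)=\pi+O(1/\ell_n)$, and $\cos\varphi<0$ for large $n$.

\textbf{Part III.} We have shown that $S\kappa_e(x)>1$ for small $\varrho$. For $v=0$, the closed loop is a linear recursion $u_t=\sum_{i=1}^{l+n}k_iu_{t-i}$. Applying~\eqref{eq:point} to the constant trajectory $u=y=1$ gives $|\sum_ik_i-S\kappa_e(x)|\le c\zeta$. As in the proof of Theorem~\ref{thm:main}, $\zeta$ is small enough for $\sum_ik_i>1$ with probability at least $1-\beta$. Then $\sum_ik_i\vartheta^{-i}=1$ for some $\vartheta>1$, and $u_t=\vartheta^t$ is a solution.
\end{proof}

Thus no fixed multiple of the peak noise power is a safe regularization weight. This is so even for a stable single-input single-output plant and an arbitrarily high signal-to-noise ratio.

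\subsection{The experiment has to be stable}
We now consider the plant of~\cite{Bongard} with white measurement noise,
\begin{align}\label{eq:oe}
x_{t+1}=Ax_t+Bu_t,\qquad y_t=Cx_t+Du_t+\bar\varepsilon\,\varepsilon_t.
\end{align}
The record is taken in open loop from any initial state, with $u^{\rm d}$ and $\varepsilon$ independent standard Gaussian white sequences. The online measurements are exact.

\begin{theorem}[Critical noise level]\label{thm:unstable}
Suppose that $A$ has an eigenvalue outside the unit circle and none on it. There is $\varepsilon_*$, depending only on $(A,B,C)$, such that the following holds for all $\bar\varepsilon>\varepsilon_*$ and all $l,L\ge1$, with probability tending to one as $N\to\infty$. For every choice of $Q,R,\lambda,\lambda_\sigma$ and $\U$, even one that depends on the record, the closed loop has unbounded solutions that start arbitrarily close to the origin.
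\end{theorem}
\begin{proof}
Part I bounds $\hat\Sigma$. Part II derives a bound on the input which is free of all tuning parameters, and Part III shows that such inputs are too small.

\textbf{Part I.} Let $\mathcal G$ be the bounded two-sided convolution operator for which $x=\mathcal Gu$ solves the state equation. Extend $u^{\rm d}$ to a two-sided white sequence. Let $H^{\rm s}$ be the Hankel matrix obtained by replacing $x^{\rm d}$ with the stationary process $\mathcal Gu^{\rm d}$, and let $\Sigma^{\rm s}\succ0$ be the covariance of its columns.

The difference $x^{\rm d}-\mathcal Gu^{\rm d}$ is a free response. By the Cayley--Hamilton theorem, the rows of $H-H^{\rm s}$ lie in a deterministic subspace of dimension at most $\dim x$. With $\Pi$ the orthogonal projector onto this subspace,
\begin{align*}
HH^\top\succeq H(I-\Pi)H^\top=H^{\rm s}H^{{\rm s}\top}-H^{\rm s}\Pi H^{{\rm s}\top}.
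\end{align*}
The expected trace of the last term is bounded in $N$, because the spectral density is bounded. Put $\eta_0=1/(6l)$. By the ergodic theorem and Markov's inequality, with probability tending to one,
\begin{align}\label{eq:gram}
\hat\Sigma\succeq\Sigma^{\rm s}/(1+\eta_0),\qquad\hat\Sigma_{uu}\preceq(1+\eta_0)I
\end{align}
for all $\lambda$ and $\lambda_\sigma$. Here $\hat\Sigma_{uu}$ is the block of $\hat\Sigma$ belonging to the inputs.

\textbf{Part II.} Write $u_{\rm p}=u_{[t-l,t-1]}$. Since $\bar w=0$ is feasible in~\eqref{eq:reduced}, the optimum satisfies $|(\xi_t,\bar w^*)|_{\hat\Sigma^{-1}}\le|(\xi_t,0)|_{\hat\Sigma^{-1}}$. The left-hand side is at least the norm of the input part with respect to $\hat\Sigma_{uu}^{-1}$. Hence~\eqref{eq:gram} gives
\begin{align}\label{eq:compare}
|u_{\rm p}|^2+|u_t|^2\le(1+\eta_0)^2\,|(\xi_t,0)|^2_{(\Sigma^{\rm s})^{-1}}.
\end{align}
The last squared norm is the least value of $\|\tilde u\|^2+\|\tilde\varepsilon\|^2$ over all two-sided sequences for which $\tilde x=\mathcal G\tilde u$ and~\eqref{eq:oe} produce the window $(\xi_t,0)$.

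Choose $\tilde u=u$ on $[t-l,t-1]$ and $\tilde u=0$ elsewhere. Then the stable component of $\tilde x_{t-l}$ and the unstable component of $\tilde x_t$ vanish. On $[t-l,t]$, the difference $x-\tilde x$ is therefore a free response whose stable component starts from that of $x_{t-l}$ and whose unstable component ends at that of $x_t$. From time $t$ on, $\tilde x$ is a stable free response starting from $x_t-(x_t-\tilde x_t)$. The window is produced by $\tilde\varepsilon=C(x-\tilde x)/\bar\varepsilon$ on the past and $\tilde\varepsilon=-C\tilde x/\bar\varepsilon$ on the future. Thus $\|\tilde\varepsilon\|^2\le c_1\bar\varepsilon^{-2}(|x_{t-l}|^2+|x_t|^2)$, where $c_1$ depends only on $(A,C)$. Now~\eqref{eq:compare} yields
\begin{align}\label{eq:small}
|u_t|^2\le\frac1{2l}|u_{\rm p}|^2+\frac{4c_1}{\bar\varepsilon^2}\big(|x_{t-l}|^2+|x_t|^2\big).
\end{align}

\textbf{Part III.} Fix $\vartheta>1$ below the moduli of all unstable eigenvalues. Put $\|x\|_\vartheta^2=\sum_{t\in\mathbb Z}\vartheta^{-2t}|x_t|^2$ and $c_2=\max_{|z|=\vartheta}\|(zI-A)^{-1}B\|$. Take any $x_0\ne0$ in the unstable subspace, with the history $u_t=0$ and $x_t=A^tx_0$ for $t<0$, where $A$ is inverted on that subspace.

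If the closed-loop solution were bounded, then $0<\|x\|_\vartheta<\infty$. Multiplying~\eqref{eq:small} by $\vartheta^{-2t}$, summing over $0\le t\le T$ and letting $T\to\infty$ gives $\|u\|_\vartheta^2\le16c_1\bar\varepsilon^{-2}\|x\|_\vartheta^2$. Parseval's identity gives $\|x\|_\vartheta\le c_2\|u\|_\vartheta$. This is a contradiction if $\bar\varepsilon>\varepsilon_*\coloneqq4c_2\sqrt{c_1}$.
\end{proof}

The obstruction lies in the scheme, not in the data. For $x_{t+1}=ax_t+bu_t$ with $b\neq0$, $C=1$ and $D=0$, the ratio $\hat a$ of the last two outputs has an error of order $|a|^{-N}$. Correlating $y_{t+1}-\hat ay_t$ with $u_t$ over the first half of the record then recovers $b$. Identification therefore succeeds at every noise level. By Theorem~\ref{thm:main}, so does Algorithm~\ref{alg} once the data are recorded under a stabilizing feedback.

\section{Repeated design from closed-loop data}\label{sec:repeat}
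The term $\lambda|S^{-1}(u-Fx)|^2$ in~\eqref{eq:ideal} pulls the new controller towards the one that generated the data, as in the proximal point method~\cite{Rockafellar}. This suggests repeating the design. A related self-optimizing effect was found for the possible limit points of the adaptive regulator MUSMAR~\cite{Mosca}.

Let $\U=\R^m$, so that Algorithm~\ref{alg} is a linear law $u_t=K\xi_t$. Let $K_1$ be the law obtained from the initial record. Given $K_j$, take a new steady-state record under $u_t=K_j\xi_t+Se_t$ with an independent copy of $d$, and let $K_{j+1}$ be the resulting law. Denote by $\mathcal J(K)$ the stationary mean of $|w_t|_W^2$ under $u_t=K\xi_t$ and unit white noise $v$. Let $\mathcal J^*$ be the optimal LQG cost over strictly causal linear controllers. It is attained by $u_t=F_*x_t$ with the LQR gain $F_*$.

\begin{theorem}[Convergence towards the LQG optimum]\label{thm:repeat}
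Let the initial record satisfy Assumption~\ref{ass:data}. There is $c_*$, depending only on the plant, $W$, $F$ and $S$, with the following property. For every $\lambda\ge c_*$, every number of rounds $\bar\jmath$ and every $\beta>0$, there are $l,L,\lambda_\sigma,N$ such that, with probability at least $1-\beta$, all of $K_1,\dots,K_{\bar\jmath}$ are stabilizing and
\begin{align}\label{eq:lqg}
\mathcal J(K_j)-\mathcal J^*\le c_*\big(\lambda^{-2}+e^{-j/(c_*\lambda)}\big),\qquad1\le j\le\bar\jmath.
\end{align}
\end{theorem}
\begin{proof}
Let $F_0=F$. Let $V_j$ and $\kappa^j$ belong to~\eqref{eq:ideal} with $F_j$ in place of $F$, and define $F_{j+1}x=F_jx+S\kappa_e^j(x)$. Part I shows that these ideal iterates are uniformly stabilizing, and Part II that they converge. In these two parts, all constants are independent of $\lambda$ and $j$. Part III shows that $K_j$ follows $F_j$.

\textbf{Part I.} Let $P_{F'}(x)$ be the infinite-horizon cost of $u=F'x$ with $v=0$, and let $\mathcal F=\{F':P_{F'}\le2P_F\}$. This set is bounded because $R\succ0$. By~\eqref{eq:filter}, its elements satisfy $\sum_k|A_{F'}^kx|^2\le c|x|^2$, so they are uniformly exponentially stabilizing. Hence $\gamma$ is bounded on $\mathcal F$. For large $\lambda$ we thus have $\lambda>\gamma^2$ and $k_\lambda^2\le2$ on all of $\mathcal F$.

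Fix $x$. Let $\mathcal A$ be the closed affine space of square-summable trajectories $a=(w,v)$ of~\eqref{eq:plant} from $x$, with $\|a\|_\lambda^2=\|w\|_W^2+\lambda\|v\|^2$. Let $e^j(a)$ be the sequence $S^{-1}(u_k-F_jx_k)$. If $F_j\in\mathcal F$, then
\begin{align*}
V_j(x)=\min_{a\in\mathcal A}\ \|a\|_\lambda^2+\lambda\|e^j(a)\|^2.
\end{align*}
By the principle of optimality, the minimizer $a_j$ satisfies $e^{j+1}(a_j)=0$.

Suppose that $F_j\in\mathcal F$ and $V_j\le P_F$, which holds for $j=0$. Inequality~\eqref{eq:pre} with $\delta=0$ and $v=0$ gives $P_{F_{j+1}}\le k_\lambda^2V_j\le2P_F$, so $F_{j+1}\in\mathcal F$. Moreover, $V_{j+1}(x)\le\|a_j\|_\lambda^2\le V_j(x)$. By induction, all $F_j$ lie in $\mathcal F$.

\textbf{Part II.} Let $b$ be the element of least norm in $\mathcal A$, and put $\mathcal D_j=V_j(x)-\|b\|_\lambda^2$. By Pythagoras' theorem, $\|a_j-b\|_\lambda^2\le\mathcal D_j$. By~\eqref{eq:filter}, $\|e^j(a)-e^j(a')\|^2\le c_3\|a-a'\|_\lambda^2$ for a constant $c_3$. Using the candidate $a_j+s(b-a_j)$ with $s=1/(1+c_3\lambda)$, we find
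\begin{align*}
\mathcal D_{j+1}\le\big((1-s)^2+c_3\lambda s^2\big)\|a_j-b\|_\lambda^2\le(1-s)\mathcal D_j.
\end{align*}
Hence $\|a_j-b\|_\lambda^2\le ce^{-sj}|x|^2$.

For fixed $v\in\ell_2$, the trajectory of least cost $\|w\|_W^2$ is $w=\mathcal L(x,v)$, where $\mathcal L$ is linear, bounded and independent of $\lambda$. The noise component of $b$ minimizes $\|\mathcal L(x,v)\|_W^2+\lambda\|v\|^2$, so its norm is at most $c|x|/\lambda$. The first input of $\mathcal L(x,0)$ is $F_*x$, and that of $a_j$ is $F_{j+1}x$. Therefore
\begin{align*}
\|F_{j+1}-F_*\|^2\le c\,(e^{-sj}+\lambda^{-2}).
\end{align*}
By completion of squares, the stationary cost of any $F'\in\mathcal F$ exceeds $\mathcal J^*$ by at most $c\|F'-F_*\|^2$. Thus the ideal iterates satisfy a bound of the form~\eqref{eq:lqg}.

\textbf{Part III.} Fix $\lambda$ and $\bar\jmath$, take $L=l$, and choose constants for which Lemma~\ref{lem:approx} holds for $F_0,\dots,F_{\bar\jmath}$. Call $K_j$ \emph{$\omega_j$-close} if $\|K_j\xi-F_jx\|\le\omega_j(|\chi_0|+\|w\|)$ along every trajectory. If $\omega_j\le1/c$, the small-gain theorem shows that $K_j$ is stabilizing. It also shows that the transfer matrices from $d$ to $w$ under $K_j$ and under $F_j$ differ by at most $c\omega_j$ in the $H_\infty$ norm. The stationary costs and the column covariances then also differ by at most $c\omega_j$, uniformly in $l$.

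The proof of Lemma~\ref{lem:approx}(ii) uses only a bound on this transfer matrix. Given $l$, we can therefore choose $\lambda_\sigma$ and $N$ such that, in each round, $\hat\Sigma$ is within $\rho^l$ of the true column covariance with conditional probability at least $1-\beta/\bar\jmath$. Lemma~\ref{lem:approx}(i) for $F_j$ then shows that $K_{j+1}$ is $\omega_{j+1}$-close with
\begin{align*}
\omega_{j+1}\le c\sqrt l\,(\omega_j+\rho^l),\qquad\omega_0=0.
\end{align*}
Hence $\omega_j\le j(c\sqrt l)^j\rho^l$, which tends to zero as $l\to\infty$ for all $j\le\bar\jmath$. For large $l$, the induction is thus valid and the cost differences are below $\lambda^{-2}$.
\end{proof}

Choosing first $\lambda$ and then the number of rounds large, the scheme reaches the LQG cost to any accuracy at any noise level. Unlike Theorem~\ref{thm:main}, this result gives no useful bound on $N$.

\section{Nonlinear systems}\label{sec:nonlinear}
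Consider the plant $\mathsf x_{t+1}=\phi(\mathsf x_t,u_t,\varepsilon^x_t)$, $y_t=\psi(\mathsf x_t,u_t)+\varepsilon^y_t$, and put $\varepsilon=(\varepsilon^x,\varepsilon^y)$. We assume that $\phi$ and $\psi$ are globally Lipschitz and vanish at the origin, and that any two solutions satisfy
\begin{align}\label{eq:incr}
|\mathsf x_t-\mathsf x_t'|\le c\rho^t|\mathsf x_0-\mathsf x_0'|+c\sum_{k=0}^{t-1}\rho^{t-k}\big(|u_k-u_k'|+|\varepsilon_k-\varepsilon_k'|\big).
\end{align}
The record is taken in steady state with $u_t=Se_t$, and its sample mean is subtracted. Here $e$, $\varepsilon^x$ and $\varepsilon^y$ are mutually independent i.i.d. sequences with zero mean and finite variance. The covariance of $e_t$ is $I$ and that of $\varepsilon^y_t$ is positive definite.

The recorded process is a function of an i.i.d. sequence and hence ergodic. Replacing the remote past by an independent copy and using~\eqref{eq:incr} shows that its covariances decay exponentially. Its spectral density is therefore analytic near the unit circle, and it is positive definite there. By spectral factorization, the canonical factor of such a density and its inverse have exponentially decaying coefficients. The centered process thus satisfies $w_t=\sum_{k\ge1}\Xi_kw_{t-k}+D_Fd_t$ with unit white $d=(e,v)$. The input rows of $\Xi_k$ vanish, since $u_t$ is independent of the past.

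Take the state $x_t=(\vartheta^kw_{t-k})_{k\ge1}\in\ell_2$ with $\vartheta<1$ close to one. We obtain a model~\eqref{eq:plant} with $F=0$, in which $\Phi$ is $\vartheta$ times the shift. The operator $A$ also has spectral radius below one, because the canonical factor decays exponentially. This model is the second-order linear equivalent of the plant~\cite{Enqvist}. Let $\gamma$ be its noise index. The proofs of Lemma~\ref{lem:approx}(i) and Lemma~\ref{lem:gain} do not use that $x$ has finite dimension, so both apply.

Every trajectory $w$ of the nonlinear plant defines a residual $v$ through~\eqref{eq:plant} and~\eqref{eq:filter} with $x_{-l}=0$. Let $\Lambda$ be the smallest constant with $\|v\|\le\Lambda\|S^{-1}u\|$ for all noise-free trajectories from rest with $u_t\in\U$. It is finite by~\eqref{eq:incr}, and it is zero for linear plants.

\begin{theorem}[Nonlinear plants]\label{thm:nonlinear}
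Let $\lambda>\gamma^2(1+\Lambda^2)$, and let $l$, $L$ and $\lambda_\sigma/\sqrt l$ be sufficiently large. Then, almost surely for all sufficiently large $N$, Problem~\eqref{eq:mpc} is always feasible, $u_t\in\U$, and the closed loop with state $(\mathsf x_t,\xi_t)$ is globally exponentially ISS with respect to $\varepsilon$.
\end{theorem}
\begin{proof}
By the ergodic theorem, $\limsup_N\eta\le\lambda/\lambda_\sigma$ almost surely, so $\zeta$ is eventually as small as required. Put $\Omega=|\mathsf x_0|+|\xi_0|+\|\varepsilon\|$. Compare the closed loop with the noise-free trajectory from rest that has the same input. By~\eqref{eq:incr} and~\eqref{eq:filter},
\begin{align*}
\|v\|\le\Lambda\|e\|+c\Omega\le\Lambda\|\kappa_e\|+c(\Omega+\|\delta\|).
\end{align*}
Inserting this into~\eqref{eq:z} and using the Cauchy--Schwarz inequality gives
\begin{align*}
\|z\|\le\gamma\sqrt{(1+\Lambda^2)/\lambda}\,\|z\|+c(\Omega+\|\delta\|).
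\end{align*}
Hence $\|z\|\le c(\Omega+\|\delta\|)$, and~\eqref{eq:w} gives a bound of the same form for $\|w\|$. For small $\zeta$, \eqref{eq:sum} yields $\|w\|\le c\Omega$, and~\eqref{eq:incr} yields $\|\mathsf x\|\le c\Omega$. Part III of the proof of Theorem~\ref{thm:main} now applies.
\end{proof}

The nonlinearity need not be small, and neither basis functions nor online data updates are used. A stronger nonlinearity only changes the threshold for $\lambda$.

\section{Conclusion}\label{sec:concl}
Regularized data-driven MPC does not need small noise if its data come from a stable experiment. The worst-case regularization weight required per sample has order $\nu^2\log^2\tau$. With open-loop data of an unstable plant, small noise is necessary, whereas closed-loop data restore stability and, under repeated design, near-optimal performance. Open problems include output constraints, short past horizons, regional guarantees for unstable plants with bounded inputs, and the sample complexity of the repeated design.

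\appendix
\subsection{Proof of Lemma~\ref{lem:approx}}
Part I computes $\Sigma^{-1}$. Part II compares~\eqref{eq:reduced} with~\eqref{eq:ideal} truncated to $L$ steps, and Part III removes the truncation. Part IV proves the probability bound.

\textbf{Part I.} By~\eqref{eq:joint}, a window of length $l+L$ starting at time $t-l$ equals $\mathcal Ox_{t-l}+\mathcal Td$. Here $\mathcal O$ is the observability matrix and $\mathcal T$ is block lower triangular Toeplitz. The inverse system is given by~\eqref{eq:filter} and $d_k=D_F^{-1}(w_k-C_Fx_k)$. Since $A_F$ and $\Phi$ are Schur, the norms of $\mathcal O$, $\mathcal T$ and $\mathcal T^{-1}$ are at most $c$. The matrix $\Psi\coloneqq\mathcal T^{-1}\mathcal O$ has the block rows $D_F^{-1}C_F\Phi^k$, so its last $L$ block rows $\Psi_{\rm f}$ satisfy $\|\Psi_{\rm f}\|\le c\rho^l$. With $X$ the stationary state covariance,
\begin{align*}
\Sigma=\mathcal T(I+\Psi X\Psi^\top)\mathcal T^\top,\qquad\Sigma^{-1}=\mathcal T^{-\top}(I-\Psi Z)\mathcal T^{-1},
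\end{align*}
where $Z=X\Psi^\top(I+\Psi X\Psi^\top)^{-1}$ has norm at most $c$. In particular, $\|\Sigma^{-1}\|\le c$. For small $\eta$ we thus have $\hat\Sigma\succ0$ and $\|\hat\Sigma^{-1}-\Sigma^{-1}\|\le c\eta$. Hence~\eqref{eq:mpc} is equivalent to~\eqref{eq:reduced} and has a unique solution $\bar w^*$.

\textbf{Part II.} Let $\mathcal T_L$ and $\mathcal O_L$ be the corresponding matrices of depth $L$, and put $\bar d=\mathcal T_L^{-1}(\bar w-\mathcal O_Lx_t)$. The truncation of~\eqref{eq:ideal} minimizes $\|\bar w\|_W^2+\lambda|\bar d|^2$ over the same set as~\eqref{eq:reduced}. Its solution $\bar w^\circ$ satisfies $|\bar w^\circ|\le c|x_t|\le c|\chi_t|$.

The gradient of $\frac12|\bar d|^2$ with respect to $\bar w$ is $\mathcal T_L^{-\top}\bar d$. The last $L$ blocks of $\mathcal T^{-1}(\xi_t,\bar w)$ are $\bar d+\Psi_{\rm f}x_{t-l}$, and $\mathcal T^{-\top}$ is block upper triangular. Hence the gradient of $\frac12|(\xi_t,\bar w)|^2_{\Sigma^{-1}}$ is
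\begin{align*}
\mathcal T_L^{-\top}\Big(\bar d+\Psi_{\rm f}\big(x_{t-l}-Z\mathcal T^{-1}(\xi_t,\bar w)\big)\Big).
\end{align*}
At $\bar w^\circ$, the gradients of the two objectives therefore differ by at most $c(\eta+\rho^l)|\chi_t|$. The objective of~\eqref{eq:reduced} is strongly convex, uniformly in $l$ and $L$, because $W\succ0$. Adding the two first-order optimality conditions gives
\begin{align}\label{eq:app1}
|\bar w^*-\bar w^\circ|\le c(\eta+\rho^l)|\chi_t|.
\end{align}

\textbf{Part III.} Let $\bar x_0=x_t,\dots,\bar x_L$ and $\bar d^\circ$ belong to $\bar w^\circ$. Every tail of this solution is optimal. Comparison with $d=0$ gives $\lambda\sum_{i\ge k}|\bar d_i^\circ|^2\le c|\bar x_k|^2$. As $A_F$ is Schur, $s_k\coloneqq\sum_{i=k}^L|\bar x_i|^2\le c|\bar x_k|^2$. Thus $s_{k+1}\le(1-1/c)s_k$, and $|\bar x_L|\le c\rho^L|x_t|$.

Extending $\bar d^\circ$ by zeros gives a feasible point of~\eqref{eq:ideal}. Its cost is at most $V(x_t)+c|\bar x_L|^2$, since the truncated optimal value is at most $V(x_t)$. Strong convexity in $d$ implies $|\bar d_0^\circ-\kappa(x_t)|\le c\rho^L|x_t|$. Together with~\eqref{eq:app1}, this proves~\eqref{eq:point}.

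Each $w_k$ appears in at most $l$ vectors $\xi_t$. With~\eqref{eq:filter}, we obtain $\|\chi\|\le c\sqrt l(|\chi_0|+\|w\|)$ and $\|x\|\le c(|\chi_0|+\|w\|)$. This gives~\eqref{eq:sum}.

\textbf{Part IV.} We use the Hanson--Wright inequality~\cite[Thm.~1.1]{RV}. If $\varepsilon$ has independent, zero-mean entries with uniformly bounded sub-Gaussian norms, then for every matrix $M$,
\begin{align*}
\mathbb P\big(|\varepsilon^\top M\varepsilon-\mathbb E\,\varepsilon^\top M\varepsilon|>s'\big)\le2\exp\Big(-\frac1c\min\Big\{\frac{s'^2}{\|M\|_{\rm F}^2},\frac{s'}{\|M\|}\Big\}\Big).
\end{align*}
The bound extends to infinite sequences by truncation. By Assumption~\ref{ass:data}, each row of $H$ is the image of such a sequence under an operator of norm at most $c$. Each entry of $HH^\top/N_L$ is therefore a quadratic form with $\|M\|\le c/N_L$ and rank at most $N_L$, so that $\|M\|_{\rm F}^2\le c/N_L$. Its mean is the corresponding entry of $\Sigma$. Taking $s'=s/((m+p)(l+L))$ and a union bound over the entries proves (ii). \hfill$\square$

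\end{document}
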